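\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\s}{\mathfrak S}
\newcommand{\bY}{\mathbf Y}
\newcommand{\F}{\mathbf F}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\tsh}[2]{\{\!\{#1\}\!\}_{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Property QT via finite segments]{Property QT of relatively hierarchically hyperbolic groups via finite segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

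\begin{abstract}
Tao proved that a virtually colorable relatively hierarchically hyperbolic group has property QT when each of its domains is of one of two types, and that the embedding is quasi-median under a further hypothesis. We give a short proof of both statements. Our quasi-trees are built from translates of finite segments instead of quasi-axes. This removes the need for a thick distance formula and for extending segments to axes. The quasi-median property comes from a direct comparison of three points.
\end{abstract}

\maketitle

\section{Introduction}

Property QT was introduced by Bestvina--Bromberg--Fujiwara \cite{BBF21}. A finitely generated group has \emph{property QT} if it admits an isometric action on an $\ell^1$-product of finitely many quasi-trees whose orbit maps are quasi-isometric embeddings. The action may permute the factors. The property is known for
\begin{itemize}
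\item Coxeter groups \cite{DJ99};
\item residually finite hyperbolic groups and mapping class groups \cite{BBF21};
\item colorable hierarchically hyperbolic groups (HHGs) in which every associated space is a quasi-tree \cite{HP22};
\item most $3$-manifold groups \cite{HNY25}.
\end{itemize}

Tao \cite{Tao24} found a criterion for relative HHGs that unifies the results of \cite{BBF21,HP22,HNY25}, and applied it to admissible groups, Artin groups and extensions of Veech groups. The criterion also yields quasi-median embeddings, which are the input for the stable cylinders of \cite{PSZ25}. The purpose of this paper is to give a simpler proof of it. We first recall the statement; the terminology is reviewed in Section~\ref{sec:background}.

\begin{defn}[{\cite[Definition 1.4]{Tao24}}]\label{def:type}
Let $U$ be a domain of a relative HHG $(G,\s)$. Denote by $G_U$ the group of automorphisms that $\stab(U)<G$ induces on the substructure of domains nested in $U$.
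\begin{enumerate}
\item $U$ is of \emph{type I} if
\begin{enumerate}
\item $\C U$ is hyperbolic;
\item the action of $G_U$ on $\C U$ is acylindrical;
\item the action of $G_U$ on the standard nested region $\F_U$ is cobounded;
\item $EC(g)$ is separable in $G$ whenever $g\in\stab(U)$ is loxodromic on $\C U$.
\end{enumerate}
\item $U$ is of \emph{type II} if there are quasi-trees $T_U^1,\dots,T_U^{n_U}$ with isometric $G_U$-actions, and equivariant maps $\iota_U^i:\C U\to T_U^i$ whose product is a quasi-isometric embedding.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorem 1.5]{Tao24}}]\label{thm:main}
A virtually colorable relative HHG $(G,\s)$ all of whose domains are of type I or type II has property QT.

Suppose in addition that for each $D\ge1$ there is $D'\ge1$ such that all the maps $\iota_U^i$ take $(D,D)$-quasi-geodesics to unparametrized $(D',D')$-quasi-geodesics. Then $G$ is coarse median, and the embedding in the product of quasi-trees is quasi-median.
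\end{thm}

\begin{proof}[Sketch of proof]
Cut a hierarchy path into pieces of a fixed large length. By the uniqueness axiom, each piece makes definite progress in some $\C U$. Balls in $G$ are finite, so up to translation only finitely many segments $[a,b]\subset\C U$ arise in this way.

In a domain of type I, we record the position of a point along $[a,b]$. Acylindricity and separability give a finite-index subgroup whose translates of $[a,b]$ coarsely coincide or have bounded overlap. The subgroup depends on $[a,b]$, but the bound does not. In a domain of type II, we record the position in each $T_U^i$. Both kinds of data are \emph{coordinates} in the sense of Section~\ref{sec:trees}, and one application of the projection complex construction turns a coordinate into quasi-trees. Hierarchy paths do not backtrack, so the contributions of the pieces add up.
\end{proof}

The proof in \cite{Tao24} follows the treatment of mapping class groups in \cite{BBF21}. It establishes a thick distance formula by induction on the nesting level, extends thick segments to quasi-axes using \cite{Yan19}, estimates thick distances by projections to these axes, and transfers the projection axioms to the axes. For the quasi-median statement it refers to the arguments of \cite{HP22,Pet21}. None of these steps occurs here, and we invoke no lemma of \cite{Tao24}. Beyond standard hyperbolic geometry, we quote only the projection complex construction, Osin's classification of acylindrical actions, and the existence of hierarchy paths and medians. All of these are also used in \cite{Tao24}.

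Several ideas come from earlier work. Covering a path by translates of finitely many models, and using separability to make their overlaps small, is the strategy of \cite[\S3]{BBF21} for hyperbolic groups, where the models are axes. The finiteness argument in Lemma~\ref{lem:segment} adapts \cite[Proposition 3.4]{BBF21}. Adjoining points to a projection system is a device of Durham--Minsky--Sisto \cite[Theorem 2.9]{DMS23}. Our use of the strong projection axioms is modeled on \cite[\S2]{BBFS19}, and testing medians along hierarchy paths goes back to \cite{HP22,Pet21}. The main new point is that the separability hypothesis already suffices to separate finite segments (Lemmas~\ref{lem:N} and~\ref{lem:segment}), so that axes can be dispensed with.

\section{Background}\label{sec:background}

\begin{notation}
We write $A\preceq B$ if $A\le cB+c$ for a constant $c$ independent of the points involved, and $A\asymp B$ if also $B\preceq A$. The symbol $\tsh{t}{K}$ stands for $t$ when $t\ge K$ and for $0$ otherwise.
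\end{notation}

\subsection{Hyperbolic spaces and acylindricity}

In a pseudometric space, $v$ is \emph{$C$-between} $u$ and $w$ if $d(u,v)+d(v,w)\le d(u,w)+C$. A \emph{$C$-center} of three points is a point that is $C$-between each two of them. A sequence $z_0,\dots,z_n$ is \emph{$C$-monotone} if $z_j$ is $C$-between $z_i$ and $z_k$ whenever $i\le j\le k$.

We discretize quasi-geodesics, which affects only constants. Thus $z_0,\dots,z_n$ is an \emph{unparametrized $D$-quasi-geodesic} if there are $t_0\le\dots\le t_n$ with $t_{i+1}-t_i\le D$ and
\[|t_i-t_j|/D-D\le d(z_i,z_j)\le D|t_i-t_j|+D.\]
It is a \emph{$D$-quasi-geodesic} if one can take $t_i=i$.

The following facts about hyperbolic geodesic spaces are standard, with uniform constants \cite{GH90}. A point is between $u$ and $w$ exactly when it is close to $[u,w]$. Centers exist and are coarsely unique. Unparametrized quasi-geodesics are monotone, by the Morse lemma. In a quasi-tree, moreover, every sequence from $u$ to $w$ with bounded steps passes close to every point of $[u,w]$.

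\begin{lem}\label{lem:progress}
For all $D\ge1$ and $L$ there is $M$ with the following property. Let $z_0,\dots,z_n$ be $D$-monotone or an unparametrized $D$-quasi-geodesic, in any metric space. If it has $r\ge1$ non-overlapping subpaths, each with endpoints at least $M$ apart, then $d(z_0,z_n)\ge rL$.
\end{lem}

\begin{proof}
In the first case $d(z_0,z_n)\ge r(M-2D)$. In the second, $t_n-t_0\ge r(M-D)/D$, so $d(z_0,z_n)\ge r(M-D-D^3)/D^2$.
\end{proof}

We measure position along a segment $[a,b]$, and the overlap of two segments, by
\[\beta_{ab}(z)=\tfrac12\bigl(d(z,a)-d(z,b)\bigr),\qquad \omega(a,b;a',b')=|\beta_{ab}(a')-\beta_{ab}(b')|.\]

\begin{lem}\label{lem:beta}
For each $\delta$ there is $c$ such that the following hold in every $\delta$-hyperbolic geodesic space, with $\omega=\omega(a,b;a',b')$.
\begin{enumerate}
\item If $v$ is $C$-between $u$ and $w$, then $\beta_{ab}(v)$ is $(C+c)$-between $\beta_{ab}(u)$ and $\beta_{ab}(w)$.
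\item Every $z$ satisfies $\min\{|\beta_{ab}(z)-\beta_{ab}(a')|,\ |\beta_{a'b'}(z)-\beta_{a'b'}(a)|\}\le\omega+c$.
\item If $\omega>c$, then there are $u,v\in[a,b]$, both within $c$ of $[a',b']$, with $d(u,v)\ge\omega-c$.
\end{enumerate}
\end{lem}

\begin{proof}
Five points and the geodesics joining them are modeled on a tree, up to an additive error depending only on $\delta$ \cite[Chapter 2]{GH90}. So it suffices to treat a tree, with $c=0$. There $\beta_{ab}(z)$ is the signed distance from the midpoint of $[a,b]$ to the projection of $z$ to $[a,b]$. This function is $1$-Lipschitz and monotone along geodesics, which gives (1).

Let $J\subset[a,b]$ and $J'\subset[a',b']$ be the projections of the two segments to each other. They equal the intersection of the segments if this is nonempty, and are points otherwise. Both have length $\omega$, which gives (3). By considering the point nearest to $z$ in the convex hull of the two segments, we see that $z$ projects into $J$ on $[a,b]$ or into $J'$ on $[a',b']$. This gives (2).
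\end{proof}

An isometric action is \emph{acylindrical} if for each $r$ there are $R_0$ and $n_0$ such that at most $n_0$ elements move both $u$ and $v$ by at most $r$, whenever $d(u,v)\ge R_0$. The \emph{elementary closure} $EC(g)$ of a loxodromic element $g$ is the stabilizer, in the acting group, of its pair of fixed points at infinity. A subgroup is \emph{separable} if it is an intersection of finite-index subgroups.

\begin{thm}[{\cite[Theorem 1.1]{Osi16}}]\label{thm:osin}
A group acting acylindrically on a hyperbolic space has bounded orbits, or is virtually cyclic and contains a loxodromic element, or contains infinitely many loxodromic elements with pairwise disjoint sets of fixed points at infinity.
\end{thm}

\subsection{Projection axioms}

Consider a family $\bY$ of geodesic spaces with nonempty subsets $\pi_Y(X)\subset Y$ for $X\ne Y$, and put $d^\pi_Y(X,Z)=\diam(\pi_Y(X)\cup\pi_Y(Z))$. This is a \emph{projection system with constant $\eta$} if, for distinct $X,Y,Z$,
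\begin{itemize}
\item[(P0)] $\diam\pi_Y(X)\le\eta$;
\item[(P1)] $\min\{d^\pi_X(Y,Z),d^\pi_Y(X,Z)\}\le\eta$;
\item[(P2)] only finitely many $W\in\bY$ have $d^\pi_W(X,Z)>\eta$.
\end{itemize}
The next theorem combines \cite[\S4]{BBF15} with \cite[Theorem 4.1, Lemma 4.13, Theorem 6.3]{BBFS19}; see also the summary in \cite[\S2.3]{BBF21}.

\begin{thm}\label{thm:bbf}
Let $\bY$ be a projection system with constant $\eta$ whose members are uniform quasi-trees. Let a group $H$ act on $\bigsqcup_{Y\in\bY}Y$, permuting the members isometrically and preserving the projections. Then there are $H$-equivariant projections $\pi'_Y$, with associated functions $d'_Y$, such that
\begin{enumerate}
\item $|d'_Y-d^\pi_Y|\le2\eta$, and \textup{(P0)--(P2)} hold for $\pi'$ with constant $11\eta$;
\item if $X,Y,Z$ are distinct and $d'_Z(Y,X)>11\eta$, then $\pi'_Y(X)=\pi'_Y(Z)$;
\item for each $L\ge44\eta$, there is a quasi-tree $\T$ with an isometric $H$-action that contains $\bigsqcup Y$ equivariantly and satisfies
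\[d_\T(x,z)\asymp\sum_{Y\in\bY}\tsh{d'_Y(x,z)}{L}\qquad\text{for }x,z\in\textstyle\bigsqcup Y.\]
\end{enumerate}
In \textup{(3)}, a point $x\in X$ has $\pi'_X(x)=\{x\}$, and $\pi'_Y(x)=\pi'_Y(X)$ for $Y\neq X$.
\end{thm}

\subsection{Relatively hierarchically hyperbolic groups}\label{sec:hhg}

We refer to \cite{BHS19} for the definition of a relative HHG $(G,\s)$, and list what we use. Give $G$ a word metric $d$. Each domain $U\in\s$ has a geodesic space $\C U$ and a projection $\pi_U:G\to\C U$, and we put $d_U(x,y)=d(\pi_U(x),\pi_U(y))$. The group acts on $\s$ with finitely many orbits, and acts on $\bigsqcup\C U$ by isometries $g:\C U\to\C gU$ (see \cite{DHS20}). There are constants $E,D\ge1$ such that the following hold.
\begin{itemize}
\item[(H1)] Each $\pi_U$ is $E$-Lipschitz with $E$-dense image, and $\pi_{gU}(gx)=g\pi_U(x)$.
\item[(H2)] (Consistency) For transverse $U,V$, there are $\rho^V_U\in\C U$ and $\rho^U_V\in\C V$ with $\min\{d(\pi_U(x),\rho^V_U),d(\pi_V(x),\rho^U_V)\}\le E$ for all $x\in G$.
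\item[(H3)] (Uniqueness) For each $M$ there is $R$ such that $d(x,y)\ge R$ implies $d_U(x,y)\ge M$ for some $U$.
\item[(H4)] Any two elements of $G$ are joined by a \emph{hierarchy path}: a $D$-quasi-geodesic whose image in every $\C U$ is an unparametrized $D$-quasi-geodesic \cite[Theorem 6.11]{BHS19}.
\item[(H5)] If every $\C U$ is hyperbolic, then $G$ has a coarse median $\mu$ such that $\pi_U(\mu(x,y,z))$ is a uniform center of $\pi_U(x),\pi_U(y),\pi_U(z)$ for all $U$ \cite[Theorem 7.3 and its proof]{BHS19}.
\end{itemize}
In (H1) we have taken the projections to be single-valued and exactly equivariant. This costs only a bounded perturbation: choose a point $o_U\in\pi_U(1)$ for each $U$, and redefine $\pi_U(x)=x\,o_{x^{-1}U}$.

The nested region $\F_U$ consists of the consistent tuples indexed by the domains nested in $U$. Taking the $U$-entry gives a $G_U$-equivariant, coarsely Lipschitz, coarsely surjective map $\F_U\to\C U$. Hence $G_U$ acts coboundedly on $\C U$ when $U$ is of type I. This is our only use of $\F_U$.

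\emph{Virtual colorability} means that, for some finite-index subgroup $G_0<G$, the domains with $\C U$ unbounded split into finitely many $G_0$-invariant families of pairwise transverse domains. Thus, if $\C U$ is unbounded and $h\in G_0-\stab(U)$, then $hU$ is transverse to $U$.

Finally, in the setting of (H5), a map from $G$ to a finite product of quasi-trees is \emph{quasi-median} if each of its components takes $\mu(x,y,z)$ to a uniform center of the images of $x,y,z$.

\section{Construction of quasi-trees from coordinates}\label{sec:trees}

This section applies to any finitely generated group $G$. We isolate the data needed to run Theorem~\ref{thm:bbf}, in a form that covers both types of domain.

\begin{defn}[Transverse maps]
Maps $p:G\to Y$ and $q:G\to Z$ to metric spaces are \emph{$\xi$-transverse} if there is a pair $(a,b)\in Y\times Z$, called a \emph{crossing}, such that
\[\min\{d(p(x),a),\,d(q(x),b)\}\le\xi\qquad\text{for all }x\in G.\]
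\end{defn}

The \emph{translate} of $p$ by $g\in G$ is the map $(gp)(x)=p(g^{-1}x)$.

\begin{defn}[Coordinate]\label{def:coord}
A \emph{$\xi$-coordinate} consists of a quasi-tree $T$, a subgroup $S<G$ acting isometrically on $T$, and an $S$-equivariant $\xi$-Lipschitz map $p:G\to T$. We require that, for some finite-index subgroup $H<G$, the maps $p$ and $hp$ are $\xi$-transverse for all $h\in H-S$.
\end{defn}

The pseudometric $d_{gp}(x,y)=d((gp)(x),(gp)(y))$ depends only on the coset $gS$.

\begin{prop}\label{prop:trees}
Let $p$ be a $\xi$-coordinate and let $K=350\xi$. Then $G$ acts isometrically on a finite product of quasi-trees, with an orbit map $(f_1,\dots,f_k)$ such that
\begin{enumerate}
\item $\displaystyle\sum_{gS\in G/S}\tsh{d_{gp}(x,y)}{K}\preceq\sum_{j}d(f_j(x),f_j(y))$ for all $x,y\in G$;
\item if $m$ is $\xi$-between $u$ and $v$ for every $d_{gp}$, then $d(f_j(u),f_j(m))\preceq d(f_j(u),f_j(v))$ for each $j$.
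\end{enumerate}
The implied constants may depend on $p$.
\end{prop}

\begin{proof}
If $\diam p(G)\le5\xi$, the action on a point will do, so assume otherwise. Let $\bY$ be the set of components of $H\times_{H\cap S}T$. Thus $\bY$ contains one copy $Y$ of $T$ for each coset $h(H\cap S)$ in $H$, and $hp$ defines a map $p_Y:G\to Y$. These maps are pairwise $\xi$-transverse and satisfy $p_{hY}(hx)=hp_Y(x)$ for $h\in H$. Put $d_Y(x,y)=d(p_Y(x),p_Y(y))$.

\smallskip\emph{Step 1: the projection axioms.}
Call a triple in $G$ \emph{spread in $Y$} if its entries are pairwise more than $2\xi$ apart for $d_Y$. We make two observations.
\begin{itemize}
\item[(i)] If $d_Y(x,y)>5\xi$, then any geodesic of $G$ from $x$ to $y$ has a vertex $z$ with $(x,y,z)$ spread in $Y$. Indeed, take the first vertex with $d_Y(x,z)>2\xi$.
\item[(ii)] Let $\tau$ be spread in $Z\neq Y$, and let $(a,b)$ be a crossing of $p_Y,p_Z$. At most one entry of $\tau$ maps within $\xi$ of $b$, so at least two map within $\xi$ of $a$. In particular, $\tau$ is not spread in $Y$.
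\end{itemize}
Enlarge $\bY$ to $\bY^+=\bY\sqcup G$, regarding each element of $G$ as a one-point space. For distinct $Y,Z\in\bY$, let $\pi_Y(Z)$ be the set of first entries of crossings of $p_Y,p_Z$. Let $\pi_Y(x)=\{p_Y(x)\}$ for $x\in G$. Projections to one-point spaces are forced. All these projections are $H$-equivariant.

By (i), we can choose a triple $\tau_Z$ spread in $Z$ for each $Z\in\bY$. Put $\tau_x=(x,x,x)$ for $x\in G$. By (ii), for $Y\in\bY$ and $Z\in\bY^+-\{Y\}$,
\begin{equation}\label{eq:majority}
\text{each point of $\pi_Y(Z)$ is within $\xi$ of $p_Y(t)$ for at least two entries $t$ of $\tau_Z$.}
\end{equation}
We check the axioms with $\eta=7\xi$. Any two majorities in a triple meet, so \eqref{eq:majority} gives $\diam\pi_Y(Z)\le2\xi$, which is (P0).

Axiom (P1) is trivial if $X$ or $Y$ lies in $G$. Otherwise take a crossing $(e,e')$ of $p_X,p_Y$, and points $a\in\pi_X(Z)$ and $a'\in\pi_Y(Z)$. By \eqref{eq:majority}, a single entry $t$ of $\tau_Z$ has $d(p_X(t),a)\le\xi$ and $d(p_Y(t),a')\le\xi$. Hence $d(a,e)\le2\xi$ or $d(a',e')\le2\xi$. So one of $d^\pi_X(Y,Z)$ and $d^\pi_Y(X,Z)$ is at most $6\xi$.

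For (P2), suppose that $d^\pi_Y(X,Z)>7\xi$. By \eqref{eq:majority}, $d_Y(t,t')>5\xi$ for some entries $t$ of $\tau_X$ and $t'$ of $\tau_Z$. Fix a geodesic in $G$ for each of the nine pairs $(t,t')$. By (i) and (ii), the number of such $Y$ is at most the total number of vertices on these geodesics.

\smallskip\emph{Step 2: the quasi-tree.}
Apply Theorem~\ref{thm:bbf} to $\bY^+$ with $L=45\eta$. The one-point spaces give an $H$-equivariant map $f:G\to\T$ with
\[d(f(x),f(y))\asymp\sigma(x,y):=\sum_{Y\in\bY}\tsh{d'_Y(x,y)}{L}.\]
Since $|d'_Y-d_Y|\le2\eta$ and $K=50\eta$, we have
\begin{equation}\label{eq:lower}
\sum_{Y\in\bY}\tsh{d_Y(x,y)}{K}\le2\sigma(x,y).
\end{equation}

Suppose now that $m$ is $\xi$-between $u$ and $v$ for every $d_Y$. Then $d'_Y(u,m)\le d'_Y(u,v)+5\eta$ for all $Y\in\bY$. Let $Y,Z$ be distinct members that contribute to $\sigma(u,m)$. By (P1) we may assume that $d'_Z(u,Y)\le11\eta$. As $d'_Z(u,m)\ge45\eta$ and $d'_Z(u,v)\ge40\eta$, both $d'_Z(Y,m)$ and $d'_Z(Y,v)$ exceed $11\eta$. Theorem~\ref{thm:bbf}(2) gives
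\[\pi'_Y(m)=\pi'_Y(Z)=\pi'_Y(v).\]
Hence, with at most one exception, every nonzero term of $\sigma(u,m)$ equals the corresponding term of $\sigma(u,v)$. The exceptional term exceeds its counterpart by at most $L+5\eta$. Therefore
\begin{equation}\label{eq:between}
\sigma(u,m)\le\sigma(u,v)+50\eta.
\end{equation}

\smallskip\emph{Step 3: induction from $H$ to $G$} (as in \cite[\S2.2]{BBF21}).
Write $G=\bigsqcup_{j=1}^kHt_j$. Evaluation at the $t_j$ identifies the set of $H$-equivariant maps $\varphi:G\to\T$ with $\T^k$. The formula $(x\varphi)(g)=\varphi(gx)$ defines an isometric $G$-action on this product. The orbit map at the point $f$ has components $f_j(x)=f(t_jx)$. If $Y$ corresponds to $h\in H$, then $d_Y(t_jx,t_jy)=d_{gp}(x,y)$ for $g=t_j^{-1}h$, and every $g\in G$ has this form. So (1) follows from \eqref{eq:lower}, and (2) from \eqref{eq:between}.
\end{proof}

\section{Coordinates from domains}\label{sec:coords}

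From now on $(G,\s)$ is a virtually colorable relative HHG, and $G_0$ is as in Section~\ref{sec:hhg}. In this section $U$ is a domain with $\C U$ unbounded.

\subsection{Coordinates from domains of type II}

\begin{lem}\label{lem:transverse}
Let $\phi:\C U\to T$ be $(\lambda,\lambda)$-coarsely Lipschitz, and put $p=\phi\circ\pi_U$ and $\xi=\lambda(E+1)$. Then $p$ is $\xi$-Lipschitz, and is $\xi$-transverse to $hp$ for every $h\in G_0-\stab(U)$.
\end{lem}

\begin{proof}
The first claim follows from (H1). For the second, $hU$ is transverse to $U$ and $(hp)(x)=\phi(h^{-1}\pi_{hU}(x))$. By (H2), the pair $\bigl(\phi(\rho^{hU}_U),\phi(h^{-1}\rho^U_{hU})\bigr)$ is a crossing.
\end{proof}

Consequently, if $U$ is of type II, each map $p_U^i=\iota_U^i\circ\pi_U$ is a coordinate, with $S=\stab(U)$ and $H=G_0$.

\subsection{Coordinates from domains of type I}

We first extract from the hypothesis on elementary closures a single separable subgroup.

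\begin{lem}\label{lem:N}
Let $U$ be of type I, and suppose that $\C U$ is not a quasi-tree. Then the kernel of $\stab(U)\to G_U$ is contained in a subgroup $N<\stab(U)$ that is separable in $G$, and whose orbits in $\C U$ all have diameter at most some constant $B$.
\end{lem}

\begin{proof}
The action on $\C U$ is cobounded. In the first two cases of Theorem~\ref{thm:osin}, $\C U$ would therefore be bounded or a quasi-line. So there are two loxodromic elements with disjoint pairs of fixed points.

Let $N$ be the intersection of the groups $EC(g)$ over all loxodromic $g\in\stab(U)$. It contains the kernel, is separable in $G$, and is normal in $\stab(U)$. It preserves a set of four points at infinity, and hence the bounded set of coarse centers of the ideal triangles that they span. So some orbit $No$ is bounded. By normality, $\diam(Ngo)=\diam(No)$ for all $g\in\stab(U)$. Coboundedness now bounds all orbits uniformly.
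\end{proof}

For $U$ and $N$ as above and $a,b\in\C U$, define
\[\phi_{ab}(z)=\tfrac12\bigl(d(z,Na)-d(z,Nb)\bigr),\qquad p_U^{ab}=\phi_{ab}\circ\pi_U:G\to\R.\]
The function $\phi_{ab}$ is $N$-invariant, $1$-Lipschitz, and within $B$ of $\beta_{ab}$. Two consequences will be needed. First,
\begin{equation}\label{eq:length}
|\phi_{ab}(a)-\phi_{ab}(b)|\ge d(a,b)-2B.
\end{equation}
Second, by Lemma~\ref{lem:beta}(1),
\begin{equation}\label{eq:monotone}
\phi_{ab}\text{ takes $C$-between triples to $(C+c+6B)$-between triples.}
\end{equation}

\begin{lem}\label{lem:segment}
There is $\xi$, independent of $a$ and $b$, such that $p_U^{ab}$ is a $\xi$-coordinate, with $S=N$ acting trivially on $\R$.
\end{lem}

\begin{proof}
Let $c$ be as in Lemma~\ref{lem:beta}, let $R_0>0$ be the acylindricity constant of $G_U$ for $r=2c+4$, and put $\theta=R_0+c+2$. We claim that only finitely many $g\in G_U$ satisfy $\omega(a,b;ga,gb)>\theta$.

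Fix a finite $1$-dense subset of $[a,b]$. For each such $g$, Lemma~\ref{lem:beta}(3) gives points $u,v,u',v'$ of this subset with
\[d(u,v)\ge R_0,\qquad d(u,gu')\le c+2,\qquad d(v,gv')\le c+2.\]
If $g_1$ and $g_2$ give the same quadruple, then $g_1g_2^{-1}$ moves $u$ and $v$ by at most $2c+4$. By acylindricity each quadruple occurs finitely often, which proves the claim.

Since $N$ contains the kernel, the elements $g\in\stab(U)$ with $\omega(a,b;ga,gb)>\theta$ lie in finitely many cosets of $N$. By separability, some finite-index subgroup of $G$ contains $N$ and misses all of these cosets other than $N$. Let $H$ be its intersection with $G_0$.

Write $p=p_U^{ab}$, and let $h\in H-N$. If $hU\ne U$, then $p$ and $hp$ are $(E+1)$-transverse by Lemma~\ref{lem:transverse}. If $hU=U$, then $\omega(a,b;ha,hb)\le\theta$. The maps $p$ and $hp$ are within $B$ of $\beta_{ab}\circ\pi_U$ and $\beta_{ha,hb}\circ\pi_U$ respectively, so they are $(\theta+c+B)$-transverse by Lemma~\ref{lem:beta}(2). Thus $\xi=\max\{E+1,\theta+c+B\}$ works.
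\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\U$ be a finite set of representatives for the $G$-orbits of domains with $\C U$ unbounded. If $\C U$ is a quasi-tree, we regard $U$ as being of type II via the identity map, which satisfies the additional hypothesis of the theorem. We can therefore write $\U=\U^I\sqcup\U^{II}$, where the domains in $\U^{II}$ are of type II and Lemma~\ref{lem:N} applies to those in $\U^I$. Take the constants $B$ and $c$ to be uniform over $\U^I$.

Fix any $\xi$ large enough that all the maps $p_U^i$ and $p_U^{ab}$, for $U$ in $\U^{II}$ and $\U^I$ respectively, are $\xi$-coordinates. The remaining choices are made in the order
\[\xi\ \longrightarrow\ K=350\xi\ \longrightarrow\ M\ \longrightarrow\ R\ \longrightarrow\ \text{finitely many segments }[a,b].\]
There is no circularity, because $\xi$ does not depend on the segments.

\subsection{The quasi-isometric embedding}\label{sec:qi}

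Choose $M$ larger than the diameter of every bounded $\C V$, and so large that the following hold for every hierarchy path from $x$ to $y$, every $g\in G$ and every $r\ge1$.
\begin{itemize}
\item[(I)] Let $U\in\U^I$ and $p=p_U^{ab}$. If $r$ non-overlapping subpaths have endpoints at least $M-2B$ apart for $d_{gp}$, then $d_{gp}(x,y)\ge rK$.
\item[(II)] Let $U\in\U^{II}$. If $r$ non-overlapping subpaths have endpoints at least $M$ apart for $d_{gU}$, then $d_{gp_U^i}(x,y)\ge rK$ for some $i$.
\end{itemize}
Such an $M$ exists by Lemma~\ref{lem:progress}. For (I), the image of the path under $gp$ is monotone by the Morse lemma and \eqref{eq:monotone}, with a constant independent of $a$ and $b$. For (II), apply the lemma in $\C gU$ and use that $\prod_i\iota_U^i$ is a quasi-isometric embedding.

Let $R$ be given by (H3) for $M$, and fix an integer $\ell\ge D(R+D)$. If $z$ and $z'$ are $\ell$ steps apart on a hierarchy path, then $z^{-1}z'$ lies in the finite set
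\[A=\{s\in G: R\le d(1,s)\le D\ell+D\}.\]
For each $s\in A$, choose $U_s\in\U$ and $g_s\in G$ with $d_{g_sU_s}(1,s)\ge M$. If $U_s\in\U^I$, put
\[p_s=p_{U_s}^{ab},\qquad\text{where }a=\pi_{U_s}(g_s^{-1})\text{ and }b=\pi_{U_s}(g_s^{-1}s).\]
Then $d_{g_sp_s}(1,s)\ge M-2B$ by \eqref{eq:length}. Let $\PP$ be the finite family consisting of these $p_s$ and of the $p_U^i$ with $U\in\U^{II}$. Write $S_p$ for the subgroup belonging to $p\in\PP$. We claim that
\begin{equation}\label{eq:main}
d(x,y)\preceq\sum_{p\in\PP}\ \sum_{gS_p\in G/S_p}\tsh{d_{gp}(x,y)}{K}\qquad\text{for all }x,y\in G.
\end{equation}

Join $x$ to $y$ by a hierarchy path $z_0,\dots,z_n$, and cut from it $\lfloor n/\ell\rfloor$ consecutive pieces of $\ell$ steps. To the piece from $z$ to $zs$ assign a \emph{witness}: the pair $(p_s,zg_sS_{p_s})$ if $U_s\in\U^I$, and the domain $zg_sU_s$ if $U_s\in\U^{II}$. By (I) or (II), a witness assigned to exactly $r\ge1$ pieces accounts for a term of size at least $rK$ in \eqref{eq:main}. Different witnesses account for different terms. So the sum is at least $K\lfloor n/\ell\rfloor$, while $d(x,y)\le Dn+D$. This proves \eqref{eq:main}.

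Apply Proposition~\ref{prop:trees} to each $p\in\PP$, and let $F$ be the orbit map for the product of the resulting actions. By \eqref{eq:main} and Proposition~\ref{prop:trees}(1), we have $d(x,y)\preceq d(F(x),F(y))$. Orbit maps of finitely generated groups are Lipschitz, so $F$ is a quasi-isometric embedding. Hence $G$ has property QT. \qed

\subsection{The quasi-median property}

Assume now the additional hypothesis of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:hyp}
Let $U\in\U^{II}$. Then $\C U$ is hyperbolic, and for each $C$ there is $C'$ such that every $\iota_U^i$ takes $C$-between triples to $C'$-between triples.
\end{lem}

\begin{proof}
Consider a geodesic triangle in $\C U$ with vertices $x,y,z$, and let $w$ be a point of $[x,y]$ closest to $z$. The paths $[x,y]$, $[z,w]\cup[w,x]$ and $[z,w]\cup[w,y]$ are $(3,0)$-quasi-geodesics through $w$. By the hypothesis and the Morse lemma, $\iota_U^i(w)$ is a uniform center of the images of $x,y,z$, for each $i$. The same holds for the analogous points on the other two sides. As $\prod_i\iota_U^i$ is a quasi-isometric embedding, these three points are uniformly close to each other. This condition on triangles implies hyperbolicity \cite[Chapter 2, Proposition 21]{GH90}.

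It follows that a point $C$-between $u$ and $v$ is close to $[u,v]$. The second claim holds because $\iota_U^i$ is coarsely Lipschitz and takes $[u,v]$ to a monotone path.
\end{proof}

Thus every $\C V$ is hyperbolic, and $G$ has a coarse median $\mu$ by (H5). Choose $C$ so that hierarchy paths are $C$-monotone and medians are $C$-centers for every $d_V$. By \eqref{eq:monotone} and Lemma~\ref{lem:hyp}, there is $C'$ such that all the maps $\phi_{ab}$ and $\iota_U^i$ take $3C$-between triples to $C'$-between triples. Since $C'$ does not depend on $\xi$, $a$ or $b$, we may carry out Section~\ref{sec:qi} with $\xi\ge C'$.

Let $f:G\to\T$ be one component of $F$, let $m=\mu(x,y,z)$, and let $o$ be a center of $f(x),f(y),f(m)$. The map $f$ is Lipschitz and $\T$ is a quasi-tree. So a hierarchy path from $x$ to $m$ contains a point $u$, and one from $m$ to $y$ contains a point $v$, such that $f(u)$ and $f(v)$ are uniformly close to $o$. For every domain $V$,
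\begin{align*}
d_V(u,v)&\ge d_V(x,y)-d_V(x,u)-d_V(v,y)\\
&\ge d_V(x,m)+d_V(m,y)-C-d_V(x,u)-d_V(v,y)\\
&\ge d_V(u,m)+d_V(m,v)-3C.
\end{align*}
Hence $m$ is $\xi$-between $u$ and $v$ for every $d_{gp}$ with $p\in\PP$ and $g\in G$. Since $d(f(u),f(v))$ is uniformly bounded, Proposition~\ref{prop:trees}(2) bounds $d(f(u),f(m))$ uniformly as well. So $f(m)$ is close to $o$, and is therefore uniformly between $f(x)$ and $f(y)$.

The same argument applies to the pairs $x,z$ and $y,z$. Thus $f(m)$ is a uniform center of $f(x),f(y),f(z)$, and $F$ is quasi-median. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{rem}
Conditions (c) and (d) of type I were used only in Lemma~\ref{lem:N}. They may therefore be replaced by the conclusion of that lemma. In particular, both can be dropped when the kernel of $\stab(U)\to G_U$ is separable in $G$.
\end{rem}

\begin{rem}
If $G$ itself is colorable and all domains are of type II, then $H=G$ for every coordinate, so the action preserves each factor. This recovers \cite[Theorem 5.7]{Tao24}, on which the application to graph products in that paper rests.
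\end{rem}

\end{document}
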